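# Units of Spherical Group Rings and Maps between Thom Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectrum of units of the $p$-complete spherical group ring $\Sigma^\infty_+\Omega^\infty Y$ for every connective spectrum $Y$ whose $\pi_0$ is a finite $p$-group. Modulo the units of the sphere, it is the sum of $Y$ and the fiber of the counit $\Sigma^\infty\Omega^\infty Y\to Y$. It follows that, over the spherical Witt vectors of $\overline{\mathbb F}_p$, the augmented group ring functor is fully faithful on such $p$-complete spectra of finite chromatic height. We also prove a twisted version: $\mathbb E_\infty$-maps between complex cobordism theories all come from maps of tangential structures.

## 1. Introduction

Connective spectra are the abelian groups of higher algebra. Each connective spectrum $Y$ has a *spherical group ring*
$$\mathbb S[Y]:=\Sigma^\infty_+\Omega^\infty Y,$$
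which is an $\mathbb E_\infty$-ring. This construction is left adjoint to the spectrum of units $\mathrm{gl}_1$. Knowing the maps $\mathbb S[X]\to\mathbb S[Y]$ for all $X$ therefore amounts to knowing the spectrum $\mathrm{gl}_1\mathbb S[Y]$.

Carmeli, Nikolaus and Yuan [CNY] settled the case where $X$ and $Y$ are finitely generated abelian groups: the only maps are those induced by homomorphisms. We compute the entire spectrum of units after completion at a prime $p$, and we allow $Y$ to have arbitrary higher homotopy groups. Call a connective spectrum *admissible* if its $\pi_0$ is a finite $p$-group. In particular, every connected spectrum is admissible.

**Theorem 1.1.** *For admissible $Y$ there is an equivalence of spectra, natural in $Y$,*
$$\mathrm{gl}_1\big(\mathbb S[Y]^\wedge_p\big)\;\simeq\;\mathrm{gl}_1(\mathbb S_p)\;\oplus\;Y^\wedge_p\;\oplus\;\mathrm{fib}\big(\Sigma^\infty\Omega^\infty Y\to Y\big)^\wedge_p .$$

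This describes the maps into $\mathbb S[Y]^\wedge_p$ from every spherical group ring. The answer simplifies when the source $X$ has *finite height*, meaning that $K(n)\otimes X=0$ for all large $n$. Examples include all $\mathbb Z$-modules, all bounded above spectra, and the shifts and connective covers of $ku$, $ko$, $tmf$ and $BP\langle n\rangle$. Let $\mathbb S_W$ denote the spherical Witt vectors of $\overline{\mathbb F}_p$.

**Theorem 1.2.** *Let $X$ be connective of finite height and let $Y$ be admissible.*

1. *The space of augmented $\mathbb S_W$-algebra maps $\mathbb S_W[X]^\wedge_p\to\mathbb S_W[Y]^\wedge_p$ is $\mathrm{Map}(X,Y^\wedge_p)$. In particular, this group ring functor is fully faithful on $p$-complete admissible spectra of finite height.*
2. *The space of augmented $\mathbb S_p$-algebra maps $\mathbb S[X]^\wedge_p\to\mathbb S[Y]^\wedge_p$ is the free loop space of $\mathrm{Map}(X,Y^\wedge_p)$.*

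Thom spectra are twisted group rings. A map $\xi\colon Y\to\Sigma\mathrm{gl}_1\mathbb S_W$ has a $p$-complete Thom spectrum $M\xi$, which is an $\mathbb S_W$-algebra. We call $\xi$ *$MU$-orientable* if it becomes null in $\Sigma\mathrm{gl}_1(\mathbb S_W\otimes MU)^\wedge_p$.

**Theorem 1.3.** *Let $\xi\colon Y\to\Sigma\mathrm{gl}_1\mathbb S_W$ be $MU$-orientable, with $Y$ connected, $p$-complete and of finite type. For every $\zeta\colon X\to\Sigma\mathrm{gl}_1\mathbb S_W$ with $X$ connective of finite height, the Thom spectrum functor induces an equivalence*
$$\mathrm{Map}_{/\Sigma\mathrm{gl}_1\mathbb S_W}(X,Y)\;\simeq\;\mathrm{Map}_{\mathrm{CAlg}_{\mathbb S_W}}(M\zeta,M\xi).$$

After base change to $\mathbb S_W$, this applies to all maps among $MU$, $MSU$, the $MU\langle 2r\rangle$ and $MSp$. At odd primes it also applies to $MSO$, $MSpin$ and $MString$.

### 1.1. Background and motivation

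The homotopy groups of $\mathrm{gl}_1R$ are easy to describe, but the spectrum is not. It agrees with $R$ in a metastable range [MS] and after $K(n)$-localization [Rez]. Kuhn [Kuh] showed that the counit $\Sigma^\infty\Omega^\infty Y\to Y$ splits after such a localization. Theorem 1.1 compares the multiplicative and additive structures with no range and no chromatic localization.

Much recent work concerns the *strict units* $\mathbb G_m(R)=\tau_{\ge0}\hom(\mathbb Z,\mathrm{gl}_1R)$. They are known for algebraically closed Lubin–Tate theories [BSY], spherical Witt vectors and the sphere [Car], group rings of discrete groups [CNY], and topological modular forms [LL]. For higher groups, Theorem 1.2 shows that they contain Steenrod operations:
$$\pi_i\,\mathbb G_m\big(\mathbb S_W[\Sigma^n\mathbb F_p]^\wedge_p\big)\cong H^{n-i}(H\mathbb Z;\mathbb F_p)\qquad(i\ge1).$$
The free loop space in Theorem 1.2(2) is an Artin–Schreier phenomenon, like the one in Mandell's theorem on $\mathbb F_p$-cochains [Man]. It is invisible when $X$ and $Y$ are discrete.

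Theorem 1.1 has an algebraic model. Let $G$ be a finite abelian $p$-group and $I\subset\mathbb Z_p[G]$ the augmentation ideal. The integral logarithm $u\mapsto\frac1p\log(u^p/\phi(u))$ of Oliver and Taylor gives an isomorphism $1+I\cong G\times I^2$ [Oli, Ch. 6]. This is our theorem on $\pi_0$ for $Y=G$. The same operator occurs in the work of Coleman [Col] and in Rezk's $K(1)$-local logarithm [Rez]. The square nil-invariance of [CNY, §2] is a closely related statement.

Theorem 1.3 is special to $\mathbb E_\infty$-rings. By contrast, Chadwick and Mandell [CM] showed that every homotopy ring map from $MU$ to an even $\mathbb E_2$-ring refines to an $\mathbb E_2$-map.

We do not treat targets with infinite $\pi_0Y$, so the results of [CNY] on free abelian groups are not subsumed. Theorem 1.3 also does not cover $MSO$, $MSpin$ or $MString$ as targets at $p=2$.

### 1.2. Outline and further results

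After some preliminaries on descent in §2, the paper proceeds as follows.

**§3: The exponential.** By the Yoneda lemma, a power series $u(t)$ defines a natural map from $\Sigma^\infty\Omega^\infty Y$ to the units of the group ring. Its effect on the $j$-th Goodwillie derivative is the $j$-th logarithmic derivative of $u$ at $t=1$. Inverting the integral logarithm produces series for which all these maps are equivalences. This proves Theorem 1.1, using neither the Segal conjecture nor chromatic homotopy theory.

**§4: Other base rings.** We prove Theorem 1.2(1), for connected $Y$ of finite type, over base rings with torsion-free homology, such as $\mathbb S_W\otimes MU$. The main step is an analogue of Rosenlicht's theorem that a unit on a product of varieties is a product of units. Following [CNY, §4], we use the chromatic Fourier transform. We combine it with character theory and with the Wilson space resolutions used by Hopkins and Ravenel [HR].

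**§5: Maps.** We deduce Theorems 1.2 and 1.3, together with the following integral statement.

**Theorem 1.4.** *If $X$ is connective and bounded above, and $Y$ is connected and $\pi$-finite, then $\mathrm{Map}_{\mathrm{CAlg}}(\mathbb S[X],\mathbb S[Y])$ is the free loop space of $\mathrm{Map}(X,Y)$.*

**Conventions.** A *ring* is an $\mathbb E_\infty$-ring, and $\hom$ denotes the mapping spectrum. *Connected* means $1$-connective. A connective spectrum $Y$ has *finite type* if each $\pi_i(Y/p)$ is finite. We write $W=W(\overline{\mathbb F}_p)$, with Frobenius $\sigma$. It generates an action of $\mathbb Z$ on $\mathbb S_W$ with fixed points $\mathbb S_p$ (see [Ell2, §5.2] for $\mathbb S_W$).

A spectrum is *flat* if it is the $p$-completion of a sum of copies of $\mathbb S$. Equivalently, it is bounded below and $p$-complete, with torsion-free integral homology concentrated in degree $0$. The spectrum $\mathbb S_W$ is flat, and a map of flat spectra is an equivalence if it is one on $\pi_0$.

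From now on, tensor products of bounded below spectra, group rings and Thom spectra are $p$-completed, except in the proof of Theorem 1.4.

## 2. Reduced units and descent

In this section we set up the units of a group ring, show that they satisfy Eilenberg–Moore descent, and isolate the spectra that are invisible to sources of finite height.

For a nonunital ring $J$, put
$$1+J:=\mathrm{fib}\big(\mathrm{gl}_1(\mathbb S\oplus J)\to\mathrm{gl}_1\mathbb S\big).$$
As a functor to connective spectra, this preserves limits.

**Definition 2.1.** Let $R$ be a connective $p$-complete ring and $Y$ a connective spectrum. Write $R[Y]=R\otimes\Sigma^\infty_+\Omega^\infty Y$, and let $I_R(Y)=R\otimes\Sigma^\infty\Omega^\infty Y$ be its augmentation ideal. The *reduced units* are $U_R(Y)=1+I_R(Y)$.

We have $\mathrm{gl}_1R[Y]\simeq\mathrm{gl}_1R\oplus U_R(Y)$ and
$$\mathrm{Map}_{\mathrm{CAlg}_R^{\mathrm{aug}}}(R[X],R[Y])\simeq\mathrm{Map}(X,U_R(Y)).\tag{2.1}$$

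### 2.1. Descent

For a cosimplicial spectrum, let $N^s$ denote the $s$-th normalized term. The fiber of $\mathrm{Tot}_s\to\mathrm{Tot}_{s-1}$ is $\Omega^sN^s$, and $\pi_*N^s$ is the common kernel of the codegeneracies.

**Lemma 2.2.** *Let $A^\bullet$ be a cosimplicial connective ring such that $\pi_0A^\bullet$ is constant and each $N^sA$ is $s$-connective. Then $\mathrm{gl}_1\mathrm{Tot}\,A^\bullet\simeq\mathrm{Tot}\,\mathrm{gl}_1A^\bullet$, with the second totalization formed in spectra.*

*Proof.* It suffices to show that the right-hand side is connective. For $s\ge1$, the spectra $N^sA$ and $N^s\mathrm{gl}_1A$ have the same homotopy groups. So the layers of the Tot tower of $\mathrm{gl}_1A^\bullet$ are connective. It is thus a tower of connective spectra whose maps are surjective on $\pi_0$. ∎

For a map of spectra $f\colon Y\to Y''$, let $\mathrm{Cob}^\bullet(f)$ be the cobar construction, with $\mathrm{Cob}^s(f)=Y\oplus(Y'')^{\oplus s}$. Its totalization is $\mathrm{fib}(f)$. When $Y=0$ we denote it by $(Y'')^{\oplus\bullet}$.

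**Proposition 2.3.** *Let $f\colon Y\to Y''$ be a map of connected spectra with admissible fiber $Y'$.*

1. *For every connective spectrum $M$, we have $M\otimes\Sigma^\infty\Omega^\infty Y'\simeq\mathrm{Tot}\big(M\otimes\Sigma^\infty\Omega^\infty\mathrm{Cob}^\bullet(f)\big)$.*
2. *For every connective $p$-complete ring $R$, we have $U_R(Y')\simeq\mathrm{Tot}\,U_R(\mathrm{Cob}^\bullet(f))$.*

*Proof.* (1) We may replace $M$ by $M/p$. Both sides commute with the limit of the Postnikov tower of $M/p$, so we may assume that $M$ is an $\mathbb F_p$-vector space. The claim is then the strong convergence of the Eilenberg–Moore spectral sequence. By Dwyer [Dwy], this holds if $\pi_1Y''$ acts nilpotently on each $H_i(\Omega^\infty Y';M)$. The action is nilpotent because it factors through the finite $p$-group $\pi_0Y'$.

(2) Put $Z=\Omega^\infty Y$ and $B=\Omega^\infty Y''$. The normalized terms of $R[\mathrm{Cob}^\bullet(f)]$ are $R\otimes\Sigma^\infty(Z_+\wedge B^{\wedge s})$, which are $s$-connective. Apply (1) and Lemma 2.2. ∎

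For connected $Y$, the spectra $U_R(Y)$ and $I_R(Y)$ have the same homotopy groups, so $U_R(Y)$ is $p$-complete. Applying Proposition 2.3 to $0\to\Sigma Y$ extends this to admissible $Y$. The unit of the adjunction (2.1) therefore extends to the map of *tautological units*
$$\theta\colon Y^\wedge_p\to U_R(Y).$$
We denote its cofiber by $C_R(Y)$. The functor $C_R$ also satisfies the descent of Proposition 2.3(2).

### 2.2. Null spectra

A $p$-local spectrum is *dissonant* if it is $K(n)$-acyclic for all $n\ge0$.

**Definition 2.4.** A spectrum $Z$ is *null* if $\hom(X,Z)=0$ for every connective $X$ of finite height.

Null spectra are closed under limits and shifts. We will use that a bounded below $p$-complete spectrum is $\mathbb F_p$-local. It is therefore also $F$-local for every nonzero finite $p$-torsion spectrum $F$.

**Lemma 2.5.**

1. *Let $Z$ be bounded below and $p$-complete. If $\hom(X,Z)=0$ for all connective dissonant $X$, then $Z$ is null.*
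2. *If $M$ is flat and $K$ is a pointed space, then $M\otimes\Sigma^\infty K$ is null.*

*Proof.* (1) Suppose $K(n)\otimes X=0$ for $n\ge N\ge1$, and let $F$ be a finite $p$-torsion spectrum of type $N$. Then $X\otimes F$ is dissonant and bounded below, so $\hom(X,Z)\otimes DF=0$. But $\hom(X,Z)$ is $DF$-local, since $Z$ is. Hence it vanishes.

(2) This spectrum is the $p$-completion of a suspension spectrum. By [HR], a $p$-localized suspension spectrum receives no nonzero maps from dissonant spectra. The same holds for its $p$-completion, because the fiber of the completion map is rational. Apply (1). ∎

## 3. An exponential for spherical group rings

In this section we prove Theorem 1.1. We first solve an equation in power series. We then show that the solution controls all Goodwillie derivatives of the reduced units.

### 3.1. The logarithm of a power series

Put $t=1+x\in W[[x]]$. Let $\phi$ be the $\sigma$-semilinear continuous ring endomorphism of $W[[x]]$ with $\phi(t)=t^p$. For $u\in1+xW[[x]]$, define
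$$\ell(u)=\frac1p\log\frac{u^p}{\phi(u)},\qquad\delta_j(u)=\Big(t\frac{d}{dt}\Big)^j\log u\,\Big|_{t=1}\quad(j\ge1).$$
Since $u^p/\phi(u)\in1+pxW[[x]]$, we have $\ell(u)\in xW[[x]]$.

**Lemma 3.1.** *The map $\ell$ induces a $\sigma$-equivariant isomorphism $(1+xW[[x]])/t^{\mathbb Z_p}\cong xW[[x]]$. If $\ell(u)=ax$ with $a\in W$, then*
$$(1-p^{j-1}\sigma)\,\delta_j(u)=a\qquad\text{for all }j\ge1.$$

*Proof.* The homomorphism $\ell$ preserves the $x$-adic filtrations. As $\phi(x)\equiv px\bmod x^2$, it acts on the $j$-th graded piece $W$ by $1-p^{j-1}\sigma$. This is bijective for $j\ge2$. For $j=1$ it is surjective with kernel $\mathbb Z_p$. Since $\ell(t^{\mathbb Z_p})=0$, the first claim follows.

For the second, substitute $t=e^z$. Then $\log u=\sum_j\delta_j(u)z^j/j!$, so $\ell(u)=\sum_j(1-p^{j-1}\sigma)\delta_j(u)z^j/j!$. Compare this with $ax=a(e^z-1)$. ∎

### 3.2. Derivatives of the units

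Let $\mathcal D$ be the $\infty$-category of connective spectra with finitely generated $\pi_0$. It contains $\mathbb S$ and all admissible spectra, and it is closed under finite colimits.

For $Y\in\mathcal D$, let $\mathbb S_W[[Y]]$ be the completion of $\mathbb S_W[Y]$ at the ideal generated by $p$ and the augmentation ideal of $W[\pi_0Y]$. This is functorial in $Y$, and it equals $\mathbb S_W[Y]$ when $Y$ is admissible. Moreover,
$$\pi_0\,\mathbb S_W[[\mathbb S^{\oplus j}]]=W[[x_1,\dots,x_j]],$$
where $t_i=1+x_i$ are the tautological units. Let $\hat I(Y)$ be the augmentation ideal of $\mathbb S_W[[Y]]$. In this section we write
$$I=I_{\mathbb S_W},\qquad U=1+\hat I.$$

By completeness, $u\mapsto u-1$ is an equivalence of functors to pointed spaces
$$\Omega^\infty U\simeq\Omega^\infty\hat I.\tag{3.1}$$
The spectrum $U(Y)$ is $p$-complete: its higher homotopy groups are those of $\hat I(Y)$, and its $\pi_0$ is an inverse limit of bounded $p$-torsion groups. So we can form $C(Y)=\mathrm{cofib}(\theta\colon Y^\wedge_p\to U(Y))$. On admissible spectra, $U$ and $C$ agree with $U_{\mathbb S_W}$ and $C_{\mathbb S_W}$. By Lemma 3.1, $\ell$ identifies $\pi_0C(\mathbb S)$ with $xW[[x]]$.

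We use Goodwillie calculus as in [Goo] and [HA, §6.1]. A reduced functor $F\colon\mathcal D\to\mathrm{Sp}$ has a Taylor tower $P_nF$ with layers $D_jF$, and cross effects $\mathrm{cr}_jF$. Put $\partial_jF=\mathrm{cr}_jD_jF(\mathbb S,\dots,\mathbb S)$. There is a natural map
$$\lambda\colon\mathrm{cr}_jF\to\mathrm{cr}_jP_jF\simeq\mathrm{cr}_jD_jF$$
whose target is multilinear. The diagonal of $\mathbb S$, the projection onto the cross effect, and $\lambda$ give a homomorphism, natural in $F$,
$$c_j\colon\pi_0F(\mathbb S)\to\pi_0F(\mathbb S^{\oplus j})\to\pi_0\,\mathrm{cr}_jF(\mathbb S,\dots,\mathbb S)\to\pi_0\partial_jF.$$

Call $F$ *good* if the following two conditions hold:

- $F(Y)\simeq\lim_nP_nF(Y)$ for connected $Y$;
- each $\mathrm{cr}_jD_jF$ takes values in $p$-complete spectra and, as a functor to these, preserves colimits in each variable.

Good functors are closed under finite limits and colimits. Homogeneous functors are determined by their cross effects. Hence **a map of good functors that is an equivalence on every $\partial_j$ is an equivalence on connected spectra.**

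**Lemma 3.2.** *The functors $I$ and $U$ are good. There are equivalences $\partial_jI\simeq\partial_jU\simeq\mathbb S_W$, which are $\sigma$-equivariant on $\pi_0$, under which*
$$c_j(ax)=a\ \text{ for }I,\qquad c_j(u)=\delta_j(u)\ \text{ for }U.$$

*Proof.* The Taylor tower of $\Sigma^\infty\Omega^\infty$ has layers $(Y^{\otimes j})_{h\Sigma_j}$. If $Y$ is $r$-connective with $r\ge1$, the map to its $n$-th stage has $(n+1)r$-connective fiber [AK]. These estimates survive tensoring with $\mathbb S_W$ and $p$-completion. So $I$ is good, and $\lambda$ is the tensor product of counits
$$\mathbb S_W\otimes\bigotimes_i\Sigma^\infty\Omega^\infty Y_i\longrightarrow\mathbb S_W\otimes\bigotimes_iY_i.$$
In particular $\lambda(ax_1\cdots x_j)=a$, which gives $c_j(ax)=a$. The functor $\hat I$ agrees with $I$ on connected spectra, so it has the same Taylor tower.

The functor $\Omega^\infty$ commutes with $P_n$, and it induces an equivalence between homogeneous functors to spectra and to pointed spaces [HA, Cor. 6.1.2.9]. Thus (3.1) gives $D_jU\simeq D_j\hat I$, and $\lambda_U(1+g)=\lambda_{\hat I}(g)$. For connected $Y$, the spectra $P_nU(Y)$ are connective, since their layers are. By (3.1), the connectivity of $U(Y)\to P_nU(Y)$ therefore tends to infinity. So $U$ is good.

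We claim that $\lambda_{\hat I}\colon x_1\cdots x_jW[[x_1,\dots,x_j]]\to W$ extracts the coefficient of $x_1\cdots x_j$. By symmetry, it suffices to show that it kills $x_1^2x_2\cdots x_jf$ for any power series $f$. This element is the image of
$$x_0x_1\cdots x_jf\in\pi_0\,\mathrm{cr}_j\hat I(\mathbb S^{\oplus2},\mathbb S,\dots,\mathbb S)$$
under the fold map. The latter element is killed by both projections $\mathbb S^{\oplus2}\to\mathbb S$. The target of $\lambda$ is additive in its first variable, so $\lambda$ kills it too.

Finally, the image of $u$ in $\pi_0\,\mathrm{cr}_jU(\mathbb S,\dots,\mathbb S)$ is
$$\prod_{S\subseteq\{1,\dots,j\}}u\Big(\prod_{i\in S}t_i\Big)^{(-1)^{j-|S|}}.$$
With $t_i=e^{z_i}$, its logarithm is the $j$-th finite difference of $\log u(e^z)$. This equals $\delta_j(u)z_1\cdots z_j$ plus terms of higher degree. Hence $c_j(u)=\delta_j(u)$. ∎

### 3.3. The exponential

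Since $\Omega^\infty Y=\mathrm{Map}(\mathbb S,Y)$, the Yoneda lemma gives
$$\mathrm{Nat}\big(M\otimes\Sigma^\infty\Omega^\infty(-),F\big)\simeq\mathrm{Map}(M,F(\mathbb S))\tag{3.2}$$
for every connective $M$ and every reduced functor $F$ from $\mathcal D$ to $p$-complete spectra.

**Theorem 3.3.** *For admissible $Y$ there are natural equivalences*
$$C_{\mathbb S_W}(Y)\simeq I_{\mathbb S_W}(Y),\qquad U_{\mathbb S_W}(Y)\simeq Y^\wedge_p\oplus I_{\mathbb S_W}(Y).$$

*Proof.* Let $u_a=\ell^{-1}(ax)\in\pi_0C(\mathbb S)$. Since $\mathbb S_W$ is flat, the homomorphism $a\mapsto u_a$ is induced by a map of spectra $\mathbb S_W\to C(\mathbb S)$. By (3.2), this defines a natural transformation $e\colon I\to C$ with $e(ax)=u_a$.

Both functors are good. For $j\ge2$ we have $\partial_jC=\partial_jU=\mathbb S_W$. Since $\delta_1(t)=1$, the spectrum $\partial_1C$ is the cofiber of the unit $\mathbb S_p\to\mathbb S_W$. It is flat, with $\pi_0=W/\mathbb Z_p$.

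By naturality of $c_j$, the map $\pi_0\partial_j(e)$ sends $a$ to $\delta_j(u_a)$. By Lemma 3.1, it is the inverse of
$$1-p^{j-1}\sigma\colon W\to W\quad(j\ge2),\qquad 1-\sigma\colon W/\mathbb Z_p\to W\quad(j=1).$$
All the derivatives are flat, so each $\partial_j(e)$ is an equivalence. Thus $e$ is an equivalence on connected spectra. Proposition 2.3, applied to $0\to\Sigma Y$, extends this to admissible $Y$.

By (3.2), the composite of $e$ with the boundary map $C(Y)\to\Sigma Y^\wedge_p$ corresponds to a map $\mathbb S_W\to\Sigma\mathbb S_p$. Every such map is null, since $\mathbb S_W$ is flat. This gives the splitting. ∎

We now descend to $\mathbb S_p$. Let $\varepsilon\colon I_{\mathbb S_p}(Y)\to Y^\wedge_p$ be the counit. The following statement contains Theorem 1.1.

**Theorem 3.4.** *For admissible $Y$ there is a natural cofiber sequence*
$$(Y^\wedge_p)^{S^1}\to U_{\mathbb S_p}(Y)\to I_{\mathbb S_p}(Y)$$
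*and a natural equivalence $U_{\mathbb S_p}(Y)\simeq Y^\wedge_p\oplus\mathrm{fib}(\varepsilon)$.*

*Proof.* The group $\mathbb Z$ acts on $U$ through $\sigma$, and $\theta$ is equivariant for the trivial action on $Y^\wedge_p$. So there is a cofiber sequence of good functors on $\mathcal D$,
$$(Y^\wedge_p)^{S^1}\to U(Y)^{h\mathbb Z}\to C(Y)^{h\mathbb Z}.$$
For connected $Y$ the middle term is connective, and hence equals $U_{\mathbb S_p}(Y)$. By Proposition 2.3, this identification extends to admissible $Y$.

The element $u_1\in\pi_0C(\mathbb S)$ is $\sigma$-invariant, so it lifts to $\pi_0\big(C(\mathbb S)^{h\mathbb Z}\big)$. By (3.2), a lift defines $e'\colon I_{\mathbb S_p}\to C^{h\mathbb Z}$.

Each $\partial_jC$ is flat with $\pi_0\cong W$ equivariantly, where for $j=1$ we use the isomorphism $1-\sigma$. Taking homology shows that $(\partial_jC)^{h\mathbb Z}$ is flat with $\pi_0=\mathbb Z_p$. The map $\pi_0\partial_j(e')$ is multiplication by $(1-p^{j-1})^{-1}$ for $j\ge2$, and by $1$ for $j=1$. As before, $e'$ is an equivalence on admissible spectra. This gives the cofiber sequence.

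Composing $e'$ with the boundary map gives a natural transformation
$$I_{\mathbb S_p}(Y)\to\Sigma(Y^\wedge_p)^{S^1}\simeq\Sigma Y^\wedge_p\oplus Y^\wedge_p$$
on $\mathcal D$. By (3.2), it has the form $(0,c\varepsilon)$ for some $c\in\mathbb Z_p$. The first derivative of its fiber is $(\partial_1U)^{h\mathbb Z}$, which is connective. So $c$ is a unit, and the fiber is $Y^\wedge_p\oplus\mathrm{fib}(\varepsilon)$. ∎

## 4. Rigidity over torsion-free rings

Theorem 3.3 and Lemma 2.5 show that $C_{\mathbb S_W}(Y)$ is null. To treat Thom spectra, we need this over larger base rings. Call a bounded below $p$-complete spectrum *torsion-free* if its integral homology is torsion-free. This property is preserved by completed tensor products.

**Theorem 4.1.** *Let $R$ be a connective torsion-free $\mathbb S_W$-algebra with $\pi_0R=W$. Then $C_R(Y)$ is null for every connected $Y$ of finite type.*

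Fix such an $R$ and a connective dissonant spectrum $X$. By Lemma 2.5, it suffices to show that $\hom(X,C_R(Y))=0$. For a nonunital ring $J$, put $\mu(J)=\mathrm{Map}(X,1+J)$. This functor preserves limits.

Let $\mathcal P$ be the class of finite sums of spectra $\Sigma^i\mathbb F_p$ with $i\ge1$. For connected $P$ and $P'$, put
$$J(P,P')=R\otimes\Sigma^\infty\Omega^\infty P\otimes\Sigma^\infty\Omega^\infty P'.$$
Then
$$U_R(P\oplus P')\simeq U_R(P)\oplus U_R(P')\oplus\big(1+J(P,P')\big).\tag{4.1}$$
We show that $X$ does not see the last summand when $P,P'\in\mathcal P$. We do this first at large finite heights, then without localization, and then in all degrees.

### 4.1. Large finite heights

Let $E_n$ be a Lubin–Tate theory of height $n$ with residue field $\overline{\mathbb F}_p$. We use four known results.

**(A)** For an $L_m$-local ring $B$, the fiber of $\mathrm{gl}_1B\to L_m\mathrm{gl}_1B$ is $m$-truncated [AHR, Thm. 4.11]. Hence $\mathrm{Map}(X,\mathrm{gl}_1B)$ is $m$-truncated.

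**(B)** For $P\in\mathcal P$ with Pontryagin dual $P^*$, there is an equivalence of augmented $E_n$-algebras $L_{K(n)}E_n[P]\simeq E_n^Z$, where $Z=\Omega^\infty\Sigma^nP^*$ ([HL, Cor. 5.3.26], [BCSY, Thm. A]). This algebra is finite free over $E_n$ [RW, HL].

**(C)** For $1\le m\le n$, there is a faithfully flat $L_{K(m)}E_n$-algebra $\Gamma$ with the following property. For every $K(m)$-local $\Gamma$-algebra $B$, there is an equivalence of rings
$$B\otimes_{E_n}E_n^Z\simeq B^{\mathcal L^{n-m}Z},$$
natural in the spaces $Z$ of (B), where $\mathcal L$ denotes the free loop space. For $B=L_{K(m)}\Gamma$ this is the transchromatic character theorem ([Sta], [Ell3]; see [BM, §1] for this formulation). The general case follows by base change and ambidexterity [HL].

**(D)** The map $L_n\mathbb S\to E_n$ is descendable [Mat, Thm. 4.18]. So for every spectrum $M$, the Tot tower of $M\otimes E_n^{\otimes\bullet+1}$ is pro-constant with value $L_nM$. Its limit is therefore preserved by exact functors.

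Write $L_{[N,n]}$ for localization at $K(N)\oplus\dots\oplus K(n)$, with $L_{[N,N-1]}=0$. We have the fracture squares
$$L_{[N,n]}\simeq L_{[N,n-1]}\times_{L_{[N,n-1]}L_{K(n)}}L_{K(n)}.\tag{4.2}$$

**Proposition 4.2.** *Let $P,P'\in\mathcal P$ have homotopy in degrees at most $d$, and put $N=2d+1$ and $J=J(P,P')$. Then $\mu(L_{[N,n]}J)$ is contractible for all $n\ge N$.*

*Proof.* Fix $n\ge N$ and consider the nonunital $E_n$-algebra
$$H=L_{K(n)}\big(E_n\otimes\Sigma^\infty\Omega^\infty P\otimes\Sigma^\infty\Omega^\infty P'\big).$$
By (B), it is finite free over $E_n$. It is the total fiber of the square formed by $E_n^{Z\times Z'}$, $E_n^Z$, $E_n^{Z'}$ and $E_n$, where $Z$ and $Z'$ are $(n-d)$-connective. The functor $\nu(B)=\mu(B\otimes_{E_n}H)$ on $E_n$-algebras preserves limits.

Let $N\le m\le n$, and let $B$ be a $K(m)$-local $\Gamma$-algebra. By (C),
$$\nu(B)\simeq\mathrm{Map}_*\big(\mathcal L^{n-m}Z\wedge\mathcal L^{n-m}Z',\ \mathrm{Map}(X,\mathrm{gl}_1B)\big).$$
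The smash product is $2(m-d)$-connective, and $2(m-d)>m$. By (A), $\nu(B)$ is contractible.

Every $K(m)$-local $E_n$-algebra is a totalization of $K(m)$-local $\Gamma$-algebras. This follows from faithfully flat descent, because $L_{K(m)}$ preserves limits of $L_m$-local spectra. So $\nu$ is contractible on all $K(m)$-local $E_n$-algebras. By (4.2) and induction on $m$, it is contractible on all $L_{[N,m]}$-local $E_n$-algebras for $m\le n$.

Now let $L$ be either $L_{K(n)}$ or $L_{[N,n-1]}L_{K(n)}$. By (D), $LJ$ is the totalization of the nonunital rings
$$L\big(J\otimes E_n^{\otimes s+1}\big)\simeq L\big(R\otimes E_n^{\otimes s+1}\big)\otimes_{E_n}H.$$
The displayed equivalence holds because $H$ is finite free. The previous paragraph shows that $\mu$ is contractible on each of these, hence on $LJ$. The proposition follows from (4.2) by induction on $n$. ∎

### 4.2. Removing the localization

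**Proposition 4.3.** *For $P,P'\in\mathcal P$, the space $\mu(J(P,P'))$ is contractible.*

*Proof.* Keep the notation above, and put $\Lambda=\lim_nL_{[N,n]}$. By Proposition 4.2, $\mu(\Lambda J)$ is contractible. We will show that $J$ is a retract of $\Lambda J$ as a nonunital ring.

*Step 1: if $M$ is torsion-free, then $M\simeq\Lambda M$.* The Atiyah–Hirzebruch spectral sequence for $BP_*M$ collapses, so $BP_*(M/p)$ is free over $BP_*/p$. A bounded below spectrum whose $BP$-homology has finite projective dimension is the limit of its chromatic tower [Bar, Thm. 3.8]. This applies to $M/p$, and hence to $M\otimes F$ for $F$ finite of type $N$. Since $L_{[N,n]}(M\otimes F)=L_n(M\otimes F)$, the map $M\to\Lambda M$ is an $F$-equivalence. Both sides are $F$-local, so it is an equivalence.

*Step 2: $J$ is a limit of torsion-free nonunital rings.* By Wilson [Wil], the space $\Omega^\infty\Sigma^jBP\langle d\rangle$ has torsion-free homology for $1\le j\le2(1+p+\dots+p^d)$.

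Let $1\le i\le d$. Since $BP\langle d\rangle/(v_0,\dots,v_d)=\mathbb F_p$, the spectrum $\Sigma^i\mathbb F_p$ is the total fiber of the Koszul $(d+1)$-cube on $v_0=p,v_1,\dots,v_d$. Its vertices are
$$\Sigma^{j_S}BP\langle d\rangle,\qquad j_S=i+d+1+\sum_{r\notin S}(2p^r-2),\qquad S\subseteq\{0,\dots,d\}.$$
All the $j_S$ lie in Wilson's range and are at least $d+2$. Taking sums gives such cubes for $P$ and $P'$.

Apply $\mathrm{Cob}$ in each of the $d+1$ directions. This gives multicosimplicial spectra $Q^\bullet$ and $Q'^\bullet$ whose terms are finite sums of vertices. Totalize one direction at a time. Each step is the cobar construction of a map of connected spectra with connected fiber. So Proposition 2.3(1) gives $J\simeq\lim J(Q^\bullet,Q'^\bullet)$, and every term of this diagram is torsion-free.

By the two steps, the composite
$$J\to\Lambda J\to\lim\Lambda J(Q^\bullet,Q'^\bullet)\simeq\lim J(Q^\bullet,Q'^\bullet)\simeq J$$
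is the identity. ∎

Descent now improves this to a statement in all degrees.

**Proposition 4.4.** *For $P,P'\in\mathcal P$, the spectrum $E(P,P')=\hom(X,1+J(P,P'))$ vanishes.*

*Proof.* By Proposition 4.3, all the spectra $E(P,P')$ are $(-1)$-truncated. Suppose they are all $a$-truncated.

The spectrum $1+J(P,P')$ is the fiber of $U_{R[P']}(P)\to U_R(P)$. So Proposition 2.3(2) gives
$$E(P,P')\simeq\mathrm{Tot}\,E\big((\Sigma P)^{\oplus\bullet},P'\big).$$
The term in cosimplicial degree $0$ vanishes. The remaining layers $\Omega^sN^s$, for $s\ge1$, are $(a-1)$-truncated. Thus all the $E(P,P')$ are $(a-1)$-truncated, and the claim follows by induction. ∎

### 4.3. Proof of Theorem 4.1

Put $G(Y)=\hom(X,C_R(Y))$. This functor satisfies the descent of Proposition 2.3. By (4.1) and Proposition 4.4, it preserves direct sums on $\mathcal P$.

*Eilenberg–MacLane spectra.* Let $P$ lie in $\mathcal P$ or be a finite $\mathbb F_p$-vector space. Then
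$$G(P)\simeq\mathrm{Tot}\,G\big((\Sigma P)^{\oplus\bullet}\big)\simeq\mathrm{Tot}\,G(\Sigma P)^{\oplus\bullet}\simeq\Omega G(\Sigma P).\tag{4.3}$$
In particular, $G$ also preserves direct sums of finite $\mathbb F_p$-vector spaces $V$. Hence $\mathrm{Tot}\,G(V^{\oplus\bullet})\simeq\Omega G(V)$.

We show that this totalization vanishes. The spectrum $C_{\mathbb S_W}(V)$ is null, and $\pi_0R=W$. So $G(V)$ is naturally obtained by applying $\hom(X,-)$ to the cofiber of
$$\tau_{\ge1}U_{\mathbb S_W}(V)\to\tau_{\ge1}U_R(V).$$
For $i\ge1$ we have $\pi_iU_R(V)=\pi_iR\otimes\widetilde{\mathbb Z}[V]$, where $\widetilde{\mathbb Z}[V]$ is the augmentation ideal, and likewise for $\mathbb S_W$.

The complex $\mathbb Z[V^{\oplus\bullet}]$ is the cobar complex of the coalgebra $\mathbb Z[V]$ at the point $0$. That point spans a direct summand of the coalgebra, so $\widetilde{\mathbb Z}[V^{\oplus\bullet}]$ is contractible. By their Postnikov towers, both $\tau_{\ge1}U_{\mathbb S_W}(V^{\oplus\bullet})$ and $\tau_{\ge1}U_R(V^{\oplus\bullet})$ have vanishing totalization. Hence $G(V)=0$. By (4.3) and additivity, $G$ vanishes on $\mathcal P$.

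*$\pi$-finite spectra.* Consider the connected spectra $Y$ such that $G(Y\oplus P)=0$ for all $P\in\mathcal P$. This class contains $0$. By descent, it is closed under taking the fiber of a map $Y\to\Sigma^{j+1}\mathbb F_p$ with $j\ge1$. So it contains every connected $\pi$-finite $p$-torsion spectrum.

*Spectra of finite type.* The spectra $Y_n=\tau_{\le n}(Y/p^n)$ are connected, $\pi$-finite and $p$-torsion, and their limit is $Y^\wedge_p$. The fibers of the maps $Y\to Y/p^n$ form the tower $\cdots\xrightarrow{p}Y\xrightarrow{p}Y$.

Multiplication by $p^r$ is zero on $\widetilde H_i(\Omega^\infty Y;\mathbb F_p)$ for $i<p^r$. Indeed, on reduced homology it is the $p^r$-th convolution power of the projection onto positive degrees. By the Serre spectral sequence, $\Omega^\infty Y\to\{\Omega^\infty Y_n\}$ is therefore a pro-isomorphism on each mod $p$ homology group.

As in Proposition 2.3(1), it follows that $I_R(Y)\simeq\lim I_R(Y_n)$. A sequential limit of connected spectra is connective, so also $U_R(Y)\simeq\lim U_R(Y_n)$. Thus $G(Y)=\lim G(Y_n)=0$. ∎

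## 5. Maps of group rings and Thom spectra

We now translate the results on units into statements about maps.

### 5.1. Group rings

*Proof of Theorem 1.2.* By Theorems 3.3 and 3.4, the maps
$$Y^\wedge_p\to U_{\mathbb S_W}(Y),\qquad(Y^\wedge_p)^{S^1}\to U_{\mathbb S_p}(Y)$$
have cofibers $I_{\mathbb S_W}(Y)$ and $I_{\mathbb S_p}(Y)$. These are null by Lemma 2.5. Apply (2.1). ∎

Carmeli [Car] proved that $\mathbb G_m(\mathbb S_W)\simeq\overline{\mathbb F}_p^\times$ and $\mathbb G_m(\mathbb S)\simeq0$. This lets us drop the augmentations for truncated sources.

**Corollary 5.1.** *The functor $Y\mapsto\mathbb S_W[Y]$ from connective $\pi$-finite $p$-torsion spectra to $\mathbb S_W$-algebras is fully faithful.*

*Proof.* The space $\mathrm{Map}(\mathbb F_p,\mathrm{gl}_1\mathbb S_W)$ is contractible, because $p$ acts invertibly on $\overline{\mathbb F}_p^\times$. By suspensions and extensions, the same holds with $\mathbb F_p$ replaced by any $X$ in the source category. Apply Theorem 1.2(1). ∎

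*Proof of Theorem 1.4.* Here group rings are not completed. The augmentation ideal of $\mathbb S[Y]$ is connected with finite homotopy groups, so it is the product of its $p$-completions. Hence
$$\mathrm{gl}_1\mathbb S[Y]\simeq\mathrm{gl}_1\mathbb S\oplus\prod_pU_{\mathbb S_p}(Y).$$
The spectrum $X$ is built from $\mathbb Z$ by colimits and extensions, so $\mathrm{Map}(X,\mathrm{gl}_1\mathbb S)$ is contractible. Moreover, $X$ has finite height at every prime. Apply Theorem 1.2(2), using $Y\simeq\prod_pY^\wedge_p$. ∎

### 5.2. Thom spectra

Let $R$ be a connective $p$-complete ring. For a $p$-complete $R$-algebra $A$, put
$$B_R(A)=\mathrm{cofib}(\mathrm{gl}_1R\to\mathrm{gl}_1A),$$
a connective spectrum over $\Sigma\mathrm{gl}_1R$. The Thom spectrum functor, from connective spectra over $\Sigma\mathrm{gl}_1R$ to $p$-complete $R$-algebras, is left adjoint to $B_R$ [ABGHR, AB]. It commutes with base change in $R$. For the zero map $Y\to\Sigma\mathrm{gl}_1R$, the unit of this adjunction is the map of tautological units $Y\to U_R(Y)$.

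**Theorem 5.2.** *For $\xi$ as in Theorem 1.3, the unit $Y\to B_{\mathbb S_W}(M\xi)$ has null cofiber.*

*Proof.* Put $R^\bullet=\mathbb S_W\otimes MU^{\otimes\bullet+1}$. Each $R^s$ satisfies the hypotheses of Theorem 4.1.

Let $A$ be a connective $p$-complete ring. The cosimplicial ring $A\otimes MU^{\otimes\bullet+1}$ has constant $\pi_0$, its $s$-th normalized term is $2s$-connective, and its totalization is $A$. Applying Lemma 2.2 with $A=\mathbb S_W$ and with $A=M\xi$ gives
$$B_{\mathbb S_W}(M\xi)\simeq\mathrm{Tot}\,B_{R^\bullet}\big(M\xi\otimes_{\mathbb S_W}R^\bullet\big),$$
compatibly with the unit maps from $Y$.

The map $\xi$ becomes null over each $R^s$. So the cofiber of the unit in cosimplicial degree $s$ is equivalent to $C_{R^s}(Y)$, which is null by Theorem 4.1. Null spectra are closed under limits. ∎

*Proof of Theorem 1.3.* By adjunction, the space of maps $M\zeta\to M\xi$ is $\mathrm{Map}_{/\Sigma\mathrm{gl}_1\mathbb S_W}(X,B_{\mathbb S_W}(M\xi))$. By Theorem 5.2, we may replace $B_{\mathbb S_W}(M\xi)$ by $Y$. ∎

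Every map that factors through the complex $J$-homomorphism $bu^\wedge_p\to\Sigma\mathrm{gl}_1\mathbb S_W$ is $MU$-orientable. At odd primes, the real $J$-homomorphism on $bso^\wedge_p$ factors in this way, through one half of complexification. This gives the examples in the introduction.

**Corollary 5.3.** *Let $\xi$ and $\zeta$ be as in Theorem 1.3.*

1. *There is an $\mathbb S_W$-algebra map $M\zeta\to M\xi$ if and only if $\zeta$ factors through $\xi$.*
2. *Suppose that $\zeta$ also satisfies the hypotheses on $\xi$, and that $Y$ has finite height. Then $M\zeta\simeq M\xi$ as $\mathbb S_W$-algebras if and only if $X\simeq Y$ over $\Sigma\mathrm{gl}_1\mathbb S_W$.*
3. *For $i\ge2$, we have $\pi_i\mathbb G_m(M\xi)\cong[\Sigma^i\mathbb Z,Y]$.*

*Proof.* The first two claims follow from Theorem 1.3. For the third, Theorem 5.2 gives a fiber sequence
$$\hom(\mathbb Z,\mathrm{gl}_1\mathbb S_W)\to\hom(\mathbb Z,\mathrm{gl}_1M\xi)\to\hom(\mathbb Z,Y).$$
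Its first term has no homotopy in positive degrees, by [Car]. ∎

**Example 5.4.** Part (3) classifies the $\mathbb E_\infty$-twists of a cobordism theory by integral cohomology classes of degree $i+1\ge3$. Take $Y=\tau_{\ge2r}ku^\wedge_p$. Since $\hom(\mathbb Z,KU^\wedge_p)=0$, the group of twists is $[\Sigma^{i+1}\mathbb Z,\tau_{\le2r-2}KU^\wedge_p]$.

Thus, over $\mathbb S_W$, the theories $MU$ and $MSU$ have no such twists. For $MU\langle6\rangle$ they occur only in degree $4$. There they form a copy of $\mathbb Z_p$, generated by the fiber $K(\mathbb Z,3)$ of $BU\langle6\rangle\to BSU$.
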